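# Discrete part of the finite size spectrum of the staggered six-vertex model with $U_q(\mathfrak{sl}(2))$-invariant boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete levels of the critical $\mathbb Z_2$-staggered XXZ chain with quantum group invariant boundaries have so far been inferred at the self-dual point, from numerical data and from the ODE/IQFT correspondence. We prove that they exist, for every staggering in the non-compact phase. Exact eigenstates are constructed throughout the range $1/2<J<(k-1)/2$ of the discrete series of the black hole CFT, with power law error bounds for their energies and quasi-momenta. Their Bethe roots contain a string of about $k/2$ roots, whose position is obtained in closed form. The Bethe equations of this string are what quantizes $J$ on the lattice.

## I. Introduction

The $\mathbb Z_2$-staggered six-vertex model with anisotropy $0<\gamma<\pi/2$ and staggering $\gamma<\alpha<\pi-\gamma$ is the standard example of a lattice model with a non-compact continuum limit [1]. For periodic boundary conditions its low energy spectrum has been matched with the $SL(2,\mathbb R)/U(1)$ black hole conformal field theory (CFT) at level $k=\pi/\gamma$ [2–4]. Bazhanov, Kotousov, Koval and Lukyanov described the scaling limit of the Bethe roots by an ordinary differential equation (ODE). They also found states with imaginary quasi-momentum, and long chains of complex roots in winding states [5,6].

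Open boundaries compatible with the non-compact limit were identified by Robertson, Jacobsen and Saleur [7]. Frahm and Gehrmann [8] extended the analysis of the continuum to general $\alpha$. At the self-dual point $\alpha=\pi/2$ they observed levels of spin $S=1$ leaving the continuum. They identified these with the discrete series $J=(k-1)/2-S-\ell$, $\ell=0,1,\dots$, of the CFT [11]. The most complete description is due to Frahm, Gehrmann and Kotousov [9], who classified the low energy states at $\alpha=\pi/2$ by combining numerical work with the conjectured ODE correspondence. To our knowledge, the existence of the discrete levels has not been derived from the lattice model, and they have not been determined for $\alpha\ne\pi/2$. The obstacle is their complex Bethe roots, for which a general parameterization is also lacking in related chains [10].

In this paper we construct these states. For spin $S\ge0$ and $J=(k-1)/2-m$, with an integer $0<m<(k-2)/2$, we obtain two eigenstates whose effective conformal weights converge to
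$$
h=-\frac1{12}+\frac{(2S+1-k)^2}{4k}-\frac{(J-\frac12)^2}{k-2}+\max(S-m,0).\tag{1.1}
$$
The levels proposed in Ref. [8] are those with $m\geq S$. For $2S+1\ge k$ finitely many roots of unity are excluded. Neither the string hypothesis nor the ODE correspondence is assumed.

We first reduce the problem to Baxter's equation. This equation is then solved approximately in the bulk of the root distribution and in its tails, and the solution in the tails is shown to be rigid. Joining the pieces gives an exact solution, from which we read off the spectrum. The precise result is stated in Section VI.

## II. Definition of the model

Let $R(u)$ be the symmetric six-vertex $R$-matrix with weights $\sinh(u+i\gamma)$, $\sinh u$, $\sinh i\gamma$, and let $K_\mp(u)=\mathrm{diag}(e^{\pm u},e^{\mp u})$. Put $u'=u-i\gamma/2$. Up to a scalar factor, the transfer matrix is $\tau(u)=\mathrm{tr}_0\,K_+(u+i\gamma/2)\,\mathcal U(u)$, where
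$$
\mathcal U(u)=R_{0,2L}(u'-\delta_{2L})\cdots R_{0,1}(u'-\delta_1)\,K_-(u')\,R_{0,1}(u'+\delta_1)\cdots R_{0,2L}(u'+\delta_{2L}).
$$
The staggered model has $\delta_{2j-1}=-\delta_{2j}=i\alpha/2$. We write
$$
q=e^{i\gamma},\quad n=k-2,\quad \nu=\frac kn,\quad \theta=\frac\pi2-\gamma=\frac{\pi}{2\nu},\quad a=\alpha-\frac\pi2,\quad p=S+\frac12,\quad M=L-S,
$$
and assume throughout that
$$
|a|<\theta,\qquad 0<m<\frac n2,\qquad \sin j\gamma\ne0\quad(j=1,\dots,2S+1).\tag{2.1}
$$
Since $m$ is an integer, this implies $n>2$, $1<\nu<2$ and $\gamma<\pi/4$. The last condition is automatic for $2S+1<k$, and in particular for $m\ge S$. Constants in estimates may depend on $\gamma,\alpha,S,m$, but not on $L$.

Let $\zeta=-ie^{2u}$. For any function write $f^{\pm}(\zeta)=f(q^{\pm1}\zeta)$ and $f^{\pm\pm}(\zeta)=f(q^{\pm2}\zeta)$. We call $f$ *even* if $f(-1/\zeta)=f(\zeta)$. The Bethe roots $v_1,\dots,v_M$ are encoded in a polynomial
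$$
Q(\zeta)\propto\prod_{j=1}^M(1-\zeta/\zeta_j)(1+\zeta\zeta_j),\qquad \zeta_j=-ie^{2v_j},\qquad Q(\zeta)=(-\zeta^2)^MQ(-1/\zeta).\tag{2.2}
$$
The Bethe equations [8,12] require that $T$ is a polynomial in
$$
TQ=q^{2p}F^-Q^{++}+q^{-2p}F^+Q^{--},\qquad F=(1+\zeta^2)\big[(1-\zeta e^{-ia})(1+\zeta e^{ia})\big]^{2L}.\tag{2.3}
$$
Then $T$ is the eigenvalue of $\tau$, up to a state-independent factor. Define
$$
\mathcal K(a')=2\log\big[q^{-2M}Q^+/Q^-\big]\Big|_{\zeta=e^{ia'}} .\tag{2.4}
$$
The sum of the bare quasi-momenta of Ref. [8] is $\mathcal K(a)$, and the energy is $E=\partial_{a'}\mathcal K(a')|_{a'=a}$.

A solution of the Bethe equations could give a vanishing Bethe vector, so we need the following fact.

**(A)** *Let $q$ not be a root of unity. If $Q$ is coprime to $Q^{++}$ and $T$ is a polynomial, then $T$ is an eigenvalue on a highest weight vector of spin $S$.*

To prove this we allow arbitrary $\delta_j$ and use the Wronskian form of the Bethe equations [13,14]. Regard $\zeta^{-M}Q$ as a polynomial $Q(u)$ in $\cosh2u$, and put
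$$
\rho(u)=\frac{\sinh2u\,\prod_j(\cosh2u-\cosh2\delta_j)}{Q(u+i\gamma/2)\,Q(u-i\gamma/2)}.
$$
The hypothesis says that $\rho(u+i\gamma/2)+\rho(u-i\gamma/2)$ is regular at the zeros of $Q$. Partial fractions then give
$$
\rho(u)=(\tilde Q/Q)(u+i\gamma/2)-(\tilde Q/Q)(u-i\gamma/2),
$$
with a polynomial $\tilde Q$ of degree $L+S+1$ in $\cosh 2u$.

Monic pairs $(Q,\tilde Q)$, with $\tilde Q$ taken modulo constant multiples of $Q$, form an affine space of dimension $2L$. Each pair determines $T$ and the set $\{\cosh2\delta_j\}$. The spectrum of $\tau$ depends only on this set, by the Yang–Baxter equation, the reflection equation and periodicity. The pairs for which $T$ is an eigenvalue of spin $S$ therefore form an algebraic subset. It suffices to show that this subset has dimension $2L$.

For generic $v_j$ choose $\delta_j=v_j-i\gamma/2$ and $\delta_{M+j}=-v_j-i\gamma/2$, $j\le M$. Both terms of every Bethe equation then vanish, and the Jacobian with respect to $\delta_1,\dots,\delta_M$ is diagonal and invertible. We obtain a local family of solutions with the $2L$ parameters $v_1,\dots,v_M,\delta_{M+1},\dots,\delta_{2L}$.

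At the chosen point, consider the component of the Bethe vector $\prod_j\mathcal U_{\uparrow\downarrow}(v_j)|\uparrow\cdots\uparrow\rangle$ with spins $1,\dots,M$ down. The operator $\mathcal U_{\uparrow\downarrow}$ cannot raise the outermost spin. The sites $2L,\dots,M+1$ can thus be removed in turn, each giving a non-zero factor.

Next apply the operator with argument $v_M$ last. Its final $R$-matrix is a permutation, which freezes this double row and the site $M$. Induction on $M$ leaves a single configuration, of non-zero weight. Hence the Bethe vector is non-zero on the local family, which proves (A).

## III. The thermodynamic limit

The real roots and those with imaginary part $\pi/2$ lie on the imaginary $\zeta$-axis. For a small angle $\eta$, we call $|\arg(\mp i\zeta)|\le\eta$ the upper and lower *wedges*. We call $|\arg(\pm\zeta)|\le\pi/2-\eta$ the right and left *sectors*.

In the sectors the bulk of the root distribution is described by
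$$
\log B_\pm(\zeta)=\int_{\mathrm{Re}\,x=\frac12}\frac{dx}{2ix}\,(\pm\zeta)^x\left[\frac{L\cos ax}{\sin\frac{\pi x}2\cos\theta x}\pm\frac{iL\sin ax}{\cos\frac{\pi x}2\sin\theta x}+\frac{\cot\frac{\pi x}2-\cot\frac{\gamma x}2}{2\cos\theta x}\right].\tag{3.1}
$$
Adding two such integrals and summing residues gives
$$
B_+(q^{\mp1}\zeta)\,B_-(q^{\pm1}\zeta)=\frac{F(\zeta)}{1-(\mp i\zeta)^{2k}},\qquad|\arg(\mp i\zeta)|<\gamma .\tag{3.2}
$$
This relation also continues $B_\pm$ into the wedges. The substitution $x\to-x$ and the residue at $x=0$ give
$$
B_+(\zeta)=e^{2i\nu aL}\,\zeta^{2L+1-k}\,B_-(-1/\zeta).\tag{3.3}
$$

For small $\zeta$ we move the contour to the right. The integer poles below $2\nu$ contribute the same polynomial $\log g(\zeta)$ for both signs. Including the pole at $x=\nu$,
$$
\log B_\pm=\log g+A_0(\pm\lambda)^\nu+O\big(|\zeta|^\nu+L|\zeta|^{2\nu}|\log\zeta|\big),\tag{3.4}
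$$
where
$$
\lambda=\mathcal L^{1/\nu}\zeta,\qquad \mathcal L=\frac{4\,\Gamma(\frac32+\frac1n)\cos\nu a}{\sqrt\pi\,\Gamma(1+\frac1n)}\,L,\qquad A_0=\frac{\sqrt\pi\,\Gamma(1+\frac1n)}{2\,\Gamma(\frac32+\frac1n)\cos\frac\pi n}.\tag{3.5}
$$
By (3.2), $g^+g^-=F\exp O(L|\zeta|^{2\nu})$. The variable $\lambda$ resolves one tail of the root distribution, and $\tilde\lambda=-\mathcal L^{1/\nu}/\zeta$ resolves its mirror image.

Finally, let $w=(-i\zeta)^\nu$. On the right edge of the upper wedge, summing the residues at $x=j\nu$ shows that
$$
\frac{F^-B_-^{++}}{F^+B_+^{--}}=\left(\frac{1-iwe^{-i\nu a}}{1+iwe^{i\nu a}}\right)^{2L}\times(\text{a bounded factor independent of }L).\tag{3.6}
$$
Since $\cos\nu a>0$, this is $O(e^{-\mathrm{const}\,|\lambda|^\nu})$ for $|\zeta|\le1$. The other three edges are analogous.

## IV. The scaling region

### A. The spectral determinant

In the tails we use the equation of Refs. [5,6],
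$$
\Psi''=\big(U(z)+\lambda^{-k}z^n\big)\Psi,\qquad U=1+\frac{2\sigma}z+\frac{P^2-\frac14}{z^2},\tag{4.1}
$$
with the parameters
$$
\text{case I }(m\le S):\ (P,\sigma)=(p,-m),\qquad\text{case II }(m=S+\ell>S):\ (P,\sigma)=\Big(p-\frac k2,\ \frac n2-m\Big).
$$
In both cases $P^2/k-\sigma^2/n-1/12=h$.

In the variable $y=z/\lambda$ there is a solution $\chi(y,\lambda)\simeq y^{-n/4}\exp(-2y^{k/2}/k)$ which is entire in $\lambda$. Put $\Psi=\lambda^{1/2}\chi(z/\lambda,\lambda)$. The WKB approximation of $\chi$ holds uniformly for $|y|^n\ge C(1+|\lambda|)^2$ and $|\arg y|\le5\gamma/2$ [16]. Gronwall's inequality then gives, in any bounded range of $\arg y$,
$$
|\chi|\le|y|^{-C}\exp C(1+|y|^{k/2}+|\lambda|^\nu).\tag{4.2}
$$

At $\lambda^{-k}=0$ we have the solutions
$$
f\simeq z^{-\sigma}e^{-z},\qquad \psi_0=z^{P+\frac12}e^{-z}\,{}_1F_1\big(P+\tfrac12+\sigma;\,2P+1;\,2z\big).
$$
In case II the series terminates, and $\psi_0=(-2)^\ell f/(2P+1)_\ell$. Extend $\psi_0$ to a solution $\psi$ of (4.1) which is $z^{P+1/2}$ times an entire function of $z$ and $\lambda^{-k}z^k$. This is possible because the denominators $(j+kr)(j+kr+2P)$ of the Frobenius recursion are positive for $r\ge1$.

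The Wronskian $\hat{\mathsf Q}=W[\Psi,\psi]=\lambda^P\mathsf Q(\lambda)$ defines an entire function $\mathsf Q$. At $\lambda=0$ the two solutions are the Bessel functions $K_{2P/k}$ and $I_{2P/k}$, so $\mathsf Q(0)\ne0$. As usual [15], the large-$y$ asymptotics shows that $\Psi^{++}+\Psi^{--}\propto\Psi$ and $W[\Psi^+,\Psi^-]=-2i$, where the shifts act on $\lambda$. Hence
$$
\mathsf T\mathsf Q=q^{2p}\mathsf Q^{++}+q^{-2p}\mathsf Q^{--},\qquad \Psi^+\hat{\mathsf Q}^--\Psi^-\hat{\mathsf Q}^+=2i\psi^+,\tag{4.3}
$$
with $\mathsf T$ entire. The second relation shows that $\mathsf Q$ and $\mathsf Q^{++}$ have no common zero. By (4.2), $\mathsf Q$ and $\mathsf T$ are $O(\exp C|\lambda|^\nu)$.

Let $\lambda\to\infty$ in the right sector, and put $Z=\lambda^\nu$ and $V=U+(z/Z)^n$. On the ray $\arg z=\arg\lambda$ we have $|1+(z/Z)^n|\ge\mathrm{const}\,(1+|z/Z|^n)$. The WKB series for $\Psi'/\Psi$ is therefore uniformly asymptotic in $1/z$. Up to total derivatives it reads $-\sqrt V-V''/(48V^{3/2})+\dots$.

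Expand this series in $1/z$ at fixed $z/Z$, and integrate from infinity down to $|z|$ equal to a small power of $|Z|$. Since $n>2$, the term $\lambda^{-k}z^n$ has an effect $O(Z^{-2})$ below this point. The same is true of its effect on the orders $z^{-3}$ and higher. The remaining integrals are beta functions, and give
$$
\Psi=(2^{2/n}Z)^\sigma\, e^{A_0Z+A_1h/Z}\big(f(z)+O(Z^{-2})\big),\qquad A_0A_1=-\frac{\pi}{\sin(2\pi/n)}.\tag{4.4}
$$
Explicitly, with $\mathsf I_c=\Gamma(-\frac1n)\Gamma(c+\frac1n)/(n\Gamma(c))$, the coefficient of $1/Z$ is
$$
\tfrac12\big(P^2-\tfrac14\big)\mathsf I_{1/2}-\tfrac12\sigma^2\,\mathsf I_{3/2}+\tfrac{n(n-1)}{48}\big(\mathsf I_{1/2}-\mathsf I_{3/2}\big)=\tfrac k2\,\mathsf I_{1/2}\,h .
$$
The left sector is obtained from $(\lambda,\sigma)\to(-\lambda,-\sigma)$.

Insert (4.4) into the Wronskian. In case II the leading term vanishes in the right sector. There we use instead the exact formula $\hat{\mathsf Q}=\lambda^{-k}\int_0^\infty z^n\Psi\psi_0\,dz$, obtained by integrating $W[\Psi,\psi_0]'$. In all cases
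$$
\mathsf Q=C_\pm(\pm\lambda)^{-p\mp m\nu}e^{A_0(\pm\lambda)^\nu}\varrho(\lambda),\qquad\log\varrho=A_1h\,(\pm\lambda)^{-\nu}+O(\lambda^{-2\nu}).\tag{4.5}
$$
Here $C_\pm=2^{1/2-P\pm\sigma\nu}\,\Gamma(2P+1)/\Gamma(P+\frac12\pm\sigma)$, except that $C_+=2^{2\sigma/n}\int_0^\infty z^nf\psi_0\,dz$ in case II. In that case the quotient of gamma functions in $C_-$ is $1/(2P+1)_\ell$. Both constants are non-zero, and $C_+/C_-=2^{-2m\nu}C_{S,m}$ with
$$
C_{S,m}=\begin{cases}(S+m)!/(S-m)!\,,&m\le S,\\[1mm](-1)^\ell(\ell!)^2\displaystyle\int_0^\infty x^{2S}e^{-x}\big[L_\ell^{(2S+1-k)}(x)\big]^2dx\,,&m=S+\ell,\end{cases}\tag{4.6}
$$
where $L_\ell^{(\cdot)}$ is the Laguerre polynomial.

On the edges of the wedges one term of (4.3) dominates. The Phragmén–Lindelöf theorem then gives, in the upper and lower wedge,
$$
\mathsf T=e^{\pm2\pi im/n}\exp\big[2A_0\sin\tfrac\pi n\,(\mp i\lambda)^\nu\big]\,\vartheta(\lambda),\qquad\vartheta=1+O(\lambda^{-\nu}).\tag{4.7}
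$$

### B. Rigidity

Let $w_\pm=q^{\pm2p}\mathsf Q^{\pm\pm}/(\mathsf T\mathsf Q)$. Variations $H=\delta\log\mathsf Q$ and $t=\delta\log\mathsf T$ of (4.3) obey
$$
t=w_+H^{++}+w_-H^{--}-H.\tag{4.8}
$$

**(B)** *Suppose that $\mathsf QH$ and $\mathsf Tt$ are entire. Suppose that for large $\lambda$, $t$ is bounded in the wedges and $H=H_\pm+O(\lambda^{-\nu})$ in the sectors, with constants $H_\pm$. Then $H$ is constant.*

We pair the variation with squared solutions of (4.1) and show that all resulting moments vanish.

*Preliminary bounds.* In the upper wedge
$$
w_+/w_-\simeq\mathrm{const}\,\lambda^{2m\nu}\exp\big[-2iA_0\cos\tfrac\pi n\,(-i\lambda)^\nu\big].
$$
Choose circles $|\lambda|=\rho_j\to\infty$, with $\rho_{j+1}/\rho_j\to1$, on which this ratio is close to $+1$ wherever its modulus is close to one. On these circles $w_\pm$, and hence $H$, are bounded. Also $t\to0$ in the wedges by Phragmén–Lindelöf. So $H\to H_\pm$ along every ray with $\pm\mathrm{Re}\,\lambda>0$.

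Put
$$
D=H^+-H^-,\qquad\mathcal W=\hat{\mathsf Q}^+\hat{\mathsf Q}^-D,\qquad Y=(\mathcal W^+-\mathcal W^-)/\hat{\mathsf Q}^2,\qquad\mathcal G=2i\psi\Psi/\hat{\mathsf Q}.
$$
Up to a sign $Y=\mathsf Tt$, and $Y(0)=0$. The entire functions $Y$ and $\lambda^{-2P}\mathcal W$ are $O(\exp C|\lambda|^\nu)$ by the maximum principle. From (4.3) we get the identity
$$
Y\Psi^2=(D\Psi^+\Psi^-)^+-(D\Psi^+\Psi^-)^--(D^++D^-)\,\mathcal G.\tag{4.9}
$$
For fixed $z$, $\lambda^{-k}\mathcal G$ is bounded on the circles. Indeed, in the wedges $\Psi/\hat{\mathsf Q}$ is the average of its two shifts with weights $w_\pm$. By (4.4) and (4.5), $\lambda^{-k}\mathcal G$ tends to zero, except in case II for $\mathrm{Re}\,\lambda>0$. There it tends to a multiple of $\psi_0^2$.

*The moments.* Let $d\mu_r=\lambda^{-kr}d\lambda/\lambda$, $r\ge1$. For large $\lambda_0$ with $\arg\lambda_0=\phi\in\pi\mathbb Z$, define
$$
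I_r^\phi(z)=\int_0^{\lambda_0}Y\Psi^2d\mu_r-(-1)^r\int_{q^{-1}\lambda_0}^{q\lambda_0}D\Psi^+\Psi^-d\mu_r-\int_{\lambda_0}^{e^{i\phi}\infty}(D^++D^-)\,\mathcal G\,d\mu_r .\tag{4.10}
$$
The first path leaves the origin in the direction $\arg z$. By (4.9), the result does not depend on $|\lambda_0|$.

Take $|\lambda_0|=\rho_j\to\infty$. By (4.9) again, $I_r^{\phi+\pi}-I_r^\phi$ is the limit of $-\int(H^{++}-H^{--})\,\mathcal G\,d\mu_r$ over half circles. This limit vanishes unless $r=1$ in case II, where it is a multiple of $\psi_0^2$. The two half circles then contribute opposite amounts. Indeed, in the right half plane $H^{++}-H^{--}$ tends to $\pm(H_--H_+)$ on the arcs of angle $2\gamma$ adjoining $\pm i\rho_j$, and to zero elsewhere.

Hence $I_r^\pi=I_r^{-\pi}$. Since $\Psi^2=\lambda\chi(z/\lambda,\lambda)^2$, this says that
$$
G_r(z)=z^{kr-1}I_r^\pi(z)
$$
is single valued on $\mathbb C\setminus\{0\}$.

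*Large $z$.* Take $|\lambda_0|=\epsilon_0|z|^{1/\nu}$ with a small fixed $\epsilon_0$, and let $|\arg z-\phi|\le\gamma/2$.

- The first integral in (4.10) is exponentially small, because $|y|^{k/2}\ge\epsilon_0^{-k/2}|z|$ and $|\lambda|^\nu\le\epsilon_0^\nu|z|$.
- In the second integral $\Psi^+\Psi^-$ is bounded, because the two WKB exponents cancel.
- In the third integral, integrating $(\psi/\Psi)'=\hat{\mathsf Q}/\Psi^2$ with the WKB form of $\Psi$ gives $|\mathcal G|\le C(1+|\lambda|^ke^{-\mathrm{const}\,|z|})$.

Since $D=O(\lambda^{-\nu})$, we find $I_r^\phi=O(z^{-nr-1})$. The difference $I^\pi_r-I^0_r$ decays exponentially near the positive axis. Thus $G_r=O(z^{2r-2})$ in sectors around both real half axes.

In all other directions, Gronwall's inequality along circles in $z$ gives $|G_r|\le e^{C|z|}$. The remaining sectors have opening less than $\pi$. By Phragmén–Lindelöf, $G_r=O(z^{2r-2})$ in all directions.

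*Small $z$.* With $\lambda_0$ fixed,
$$
G_r(z)=\int_{|z/\lambda_0|}^\infty Y(z/y)\,\chi(y,z/y)^2\,y^{kr-2}\,dy+O(z^{kr-2|P|}).
$$
This is polynomially bounded, so $G_r$ is a Laurent polynomial of degree at most $2r-2$. If $Y=Y_j\lambda^j+O(\lambda^{j+1})$ and $kr>j+2|P|$, dominated convergence gives
$$
G_r(z)=z^j\Big(Y_j\int_0^\infty\chi(y,0)^2\,y^{kr-j-2}\,dy+o(1)\Big).\tag{4.11}
$$
The integral here is positive.

*Conclusion.* All integrands in (4.10) are products of two solutions of (4.1). They therefore obey the Gelfand–Dickey recursion [17],
$$
(\partial^3-4U\partial-2U')\,I^\pi_r=(4z^n\partial+2nz^{n-1})\,I^\pi_{r+1}.
$$
The right-hand side multiplies a term $z^d$ of $G_{r+1}$ by $4(d-kr-k/2)$. This is non-zero because $d\le2r$.

Suppose $G_1\ne0$, with lowest power $z^d$, $d\le0$. The left-hand side multiplies a lowest term $z^d$ of $G_r$ by $(d-kr)\big((d-kr)^2-4P^2\big)$. This vanishes only if $kr=d+2|P|$. That is excluded by (2.1) in case I, and by $2|P|<k$ in case II. So every $G_r$ has lowest power $z^d$, which contradicts (4.11) with $j=1$. Hence $G_1=0$. The recursion gives $G_r=0$ for all $r$, and (4.11) gives $Y=0$.

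Now the modulus of the entire function $\lambda^{-2P}\mathcal W=\mathsf Q^+\mathsf Q^-D$ is invariant under rotation by $2\gamma<\pi/\nu$. By (4.5) it tends to zero on the imaginary axis. Phragmén–Lindelöf gives $D=0$, that is $H^{++}=H$. A pole of $H$ would be a common zero of $\mathsf Q$ and $\mathsf Q^{++}$. So $H$ is entire and bounded, which proves (B).

## V. Construction of the Bethe states

Fix $0<\kappa<\min(1,2J-1)$, and note that $2J-1=n-2m$.

### A. An approximate solution

Since $(q^2\zeta)^k=\zeta^k$, we can insert a factor $1-c\zeta^k$ in one sector without changing the dominant term of $T$. Define
$$
Q_{\rm out}=\begin{cases}C_+\lambda^{-p-m\nu}B_+(\zeta)\,(1-c\,\zeta^k),&\mathrm{Re}\,\zeta>0,\\[1mm] e^{\beta}\,C_-(-\lambda)^{-p+m\nu}B_-(\zeta)\,\big(1-(-\zeta)^k/c\big),&\mathrm{Re}\,\zeta<0,\end{cases}\tag{5.1}
$$
where $\beta$ is a small parameter and
$$
c=c_0e^\beta,\qquad c_0=(-1)^{M+1}e^{-2i\nu aL}\,\mathcal L^{2m}\,C_-/C_+ .\tag{5.2}
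$$
By (3.3), this value of $c_0$ makes $Q_{\rm out}$ satisfy the reflection property (2.2) exactly.

The zeros $\zeta^0_1,\dots,\zeta_N^0$ of $1-c\zeta^k$ in the right sector form a string, $\zeta^0_{j+1}=q^2\zeta_j^0$. It lies between the tail and the bulk:
$$
|\zeta_j^0|\asymp L^{-2m/k}\to0,\qquad|\lambda_j^0|^k\asymp L^{2J-1}\to\infty .\tag{5.3}
$$
These two limits are the two inequalities $1/2<J<(k-1)/2$.

Fix a small $\eta_0$. For each $L$ choose $\eta\in\{\eta_0,2\eta_0,3\eta_0\}$ so that the solutions of $c_0\zeta^k=1$ keep an angle $\eta_0/2$ from the edges of the wedges. Let $W$ be the part of the wedges with $|\lambda|,|\tilde\lambda|\ge R$, and let $\Gamma=\partial W$. Here $R$ is fixed and so large that $\mathsf T\ne0$ on $W$ and all zeros of $\mathsf Q$ with $|\lambda|\ge R$ lie well inside $W$. Let $\Omega$ be the complement of a thin neighbourhood of $W$, of fixed width in $\log\zeta$.

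In the upper and lower part of $W$ put
$$
T_0=e^{\pm2\pi im/n}\big(1-(\mp i\zeta)^{2k}\big)B_+(q^{\mp2}\zeta)\,B_-(q^{\pm2}\zeta)\,\vartheta(\lambda)\,\vartheta(\tilde\lambda).\tag{5.4}
$$
Its only zeros are simple ones at $\pm i$. By (3.2), $T_0$ without the factors $\vartheta$ is exactly the dominant term of (2.3) for $Q_{\rm out}$, divided by $Q_{\rm out}$. This holds on both edges of each wedge.

Our approximation to $Q$ is $g(\zeta)\mathsf Q(\lambda)$ for $|\lambda|\le2R$, its mirror image for $|\tilde\lambda|\le2R$, and $Q_{\rm out}\varrho(\lambda)\varrho(\tilde\lambda)$ in between. By (3.4), (4.5) and (5.3), the logarithms of these pieces differ on $|\lambda|=2R$ by $O(L^{-\kappa})$, plus $\beta$ in the left sector.

We remove these jumps by Cauchy integrals over the arcs, prolonged slightly into $W$. This gives a function $Q_0$ which is analytic outside $W$ and near $\Gamma$, and which satisfies the reflection property (2.2). It differs from the pieces by a factor $\exp O\big((L^{-\kappa}+|\beta|)\,\omega\big)$, where
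$$
\omega=\frac1{1+\min(|\lambda|,|\tilde\lambda|)} .
$$

### B. The equations

Let $\Pi_0$ be the monic polynomial whose zeros are those of $\mathsf Q$ in $|\lambda|<R$. We seek
$$
Q=Q_1e^{\xi},\qquad Q_1=Q_0\,\frac{\Pi(\lambda)\,\Pi(\tilde\lambda)}{\Pi_0(\lambda)\,\Pi_0(\tilde\lambda)}\,\Theta,\qquad\Theta=\prod_{j=1}^N\frac{(1-\zeta/\zeta_j)(1+\zeta\zeta_j)}{(1-\zeta/\zeta^0_j)(1+\zeta\zeta^0_j)}.
$$
Here $\xi$ is bounded, analytic and even on $\Omega$, and $\Pi$ is monic and close to $\Pi_0$. The string is deformed to $\zeta_1=\zeta_1^0$, $\zeta_{j+1}=q^2\zeta_j(1+\Delta_j)$. Let $\mathcal R$ denote the right-hand side of (2.3). There are three groups of equations.

*Roots in the wedges.* With $\Phi=\log[\mathcal R/(T_0Q_1)]$ we require
$$
\xi(\zeta)=\oint_\Gamma\frac{d\zeta'}{4\pi i\zeta'}\,\frac{\zeta+\zeta'}{\zeta-\zeta'}\,\Phi(\zeta'),\qquad\zeta\in\Omega .\tag{5.5}
$$
The right-hand side is even and vanishes at $\zeta=0$. Let $-t$ be the same integral for $\zeta$ inside $W$, and put $T=T_0e^t$. Then (5.5) says that $TQ=\mathcal R$ on $\Gamma$. Since $q^{\pm2}W\subset\Omega$, the function $\mathcal R$ is analytic in $W$. It vanishes at $\pm i$ by (2.2). Hence $Q=\mathcal R/T$ continues analytically into $W$.

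*Roots in the tail.* We require that in $|\lambda|<R$
$$
\mathcal R/(g\,g^{++}g^{--})\equiv0\pmod{\Pi(\lambda)} .\tag{5.6}
$$

*The string.* Its Bethe equations are $X_j=1$, where $X_j=-q^{4p}F^-Q^{++}/(F^+Q^{--})$ at $\zeta_j$. In the sectors define $H$ by
$$
Q=Q_{\rm out}\,\varrho(\lambda)\,\varrho(\tilde\lambda)\,\Theta\,e^H .\tag{5.7}
$$
If $q^2\zeta_N$ lies in $W$, we evaluate $Q$ there as $\mathcal R/T$, in which one term vanishes. This amounts to continuing $Q_{\rm out}$ from the left sector, and replacing $\varrho$ by $\varrho^{++}/\vartheta$ and $H$ by $H^{++}-t$. The point $q^{-2}\zeta_1$ is treated in the same way.

First keep only the factors $Q_{\rm out}\Theta$, and let $\mathcal B=\lambda^{-p-m\nu}B_+$. Up to relative errors $O(L\max|\Delta_j|)$,
$$
\frac{Q(q^2\zeta_j)}{Q(q^{-2}\zeta_{j+1})}=-\frac{\mathcal B(\zeta_{j+1})}{\mathcal B(\zeta_j)} .
$$
At the two ends of the string the factor $1-(-\zeta)^k/c$ cancels the denominator in (3.2). With a common constant $C$,
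$$
\mathcal B\,Q_{\rm out}^{\pm\pm}=C\,\zeta^{-2p}\,e^{\pm i\pi(p/\nu-m)}F^\pm\qquad\text{at }\zeta_N^0\text{ and }\zeta_1^0\text{ respectively}.
$$
The product of the $X_j$ therefore telescopes to
$$
\prod_{j=1}^NX_j=-q^{4p}e^{2\pi i(p/\nu-m)}=e^{-2\pi im}.\tag{5.8}
$$
Thus the string equations are compatible precisely because $m$ is an integer.

Now restore the factors $\varrho$. The factors $\varrho(\tilde\lambda)$ change (5.8) by $o(1/L)$. The factors $\varrho(\lambda)$ enter through $\log(\varrho^+\varrho^-)$ near the imaginary axis. With the above replacements in the wedges, this is a single valued function of $\lambda^k$ which vanishes at infinity. It is analytic apart from exponentially small jumps on two rays. By Cauchy's formula it is $O(\lambda^{-k})$, which at the string is $O(L^{1-2J})$.

Let $\Delta_j^0$ solve the first $N-1$ equations at $H=0$, to leading order in the $\Delta_j$. Up to a power of $L$,
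$$
\Delta^0_j\sim\frac{F^+}{B_+B_+^{++}}(\zeta_j^0)=\exp\Big[-2A_0\cos\tfrac\pi n\,(q\lambda^0_j)^\nu\,(1+o(1))\Big].
$$
Since $|\arg q\lambda_j^0|\le\theta-\eta$, this is smaller than any power of $L$. Put $\Delta_j=\Delta_j^0e^{d_j}$ and $d_0=d_N=0$. The string equations become
$$
d_j-d_{j-1}+H^{++}(\zeta^0_j)-H^{--}(\zeta^0_j)=\mathsf e_j+O(L^{-\infty}),\qquad j=1,\dots,N,\tag{5.9}
$$
where $\mathsf e_j=0$ for $j<N$, and $\mathsf e_N=O(L^{1-2J})+o(1/L)$.

We write (5.5), (5.6) and (5.9) as $\mathfrak F(X)=0$, with unknown $X=(\xi,\Pi-\Pi_0,\beta,d)$ and supremum norms. The contour $\Gamma$ has length $O(\log L)$ in $\log\zeta$. So $\mathfrak F$ is analytic and $O(\log L)$ on a ball of fixed radius.

It remains to estimate $\mathfrak F(0)$. On the four rays of $\Gamma$, let $H^\sharp$ be $H$ at the point rotated by $2\gamma$ away from the wedge. Let $\mathfrak a$ and $\mathsf a$ be the ratios of the subdominant to the dominant term in (2.3) and (4.3). Then $TQ=\mathcal R$ reads
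$$
t=H^\sharp-H+r,\qquad r=\log\frac{1+\mathfrak a}{(1+\mathsf a(\lambda))(1+\mathsf a(\tilde\lambda))}+O(L^{-\infty}).\tag{5.10}
$$
By (3.6) and (4.5), $\mathfrak a$ and $\mathsf a$ are $O(|\lambda|^Ce^{-\mathrm{const}\,|\lambda|^\nu})$ for $|\zeta|\le1$. For $|\lambda|\le\log L$, (3.4) gives $\log(\mathfrak a/\mathsf a)=O(L^{-\kappa}+\|X\|)$. Consequently
$$
|r|\le C(L^{-\kappa}+\|X\|)\,\omega^{2k}.\tag{5.11}
$$
For $|\lambda|\le2R$ and $X=0$, we have $T_0=g^{++}g^{--}\mathsf T\,(1+O(L^{-\kappa}))$ and $\mathcal R=g\,g^{++}g^{--}(\mathsf T\mathsf Q+O(L^{-\kappa}))$. Altogether $\mathfrak F(0)=O(L^{-\kappa}\log L)$.

### C. Solution of the equations

We need one estimate for the linear part of (5.10). As before, $D=H^+-H^-$.

**(C)** *Let $H$ and $t$ be even and analytic in the sectors and wedges respectively, for $|\lambda|,|\tilde\lambda|\ge R$. Suppose they are bounded by $K$ for $|\lambda|\le2R$, and that $t=H^\sharp-H+r$ near the rays, with $|r|\le K\omega^{2k}+K'$. Then there are constants $H_0$ and $b$ such that*
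$$
\begin{aligned}
D&=\pm2i\gamma b+O(K\omega^\nu+K'\log L),\qquad t=\mp2i\gamma b+O(K\omega^\nu+K'\log L),\\
H&=H_0\pm b\log(\pm\zeta)+O(K\omega^\nu+K'\log^2L).
\end{aligned}\tag{5.12}
$$
*Upper signs refer to the right sector and the upper wedge.*

To see this, place side by side $D$ on $|\arg\zeta|\le\theta-\eta$, then $-t$ on the upper wedge, then $-D$ on $|\arg(-\zeta)|\le\theta-\eta$, and then $t$ on the lower wedge. The total angle is $4\theta=2\pi/\nu$. The pieces thus form one function on an annulus in the $\zeta^\nu$-plane, with jumps $\pm r$. Cauchy's formula gives the first line of (5.12).

Next, $H\mp b\log(\pm\zeta)$ on $|\arg(\pm\zeta)|\le\gamma$ is a function on an annulus in the $\zeta^k$-plane, with jump $D\mp2i\gamma b$. Cauchy's formula gives the second line there, and the estimate for $D$ extends it to the whole sector. The two constants agree because $H$ is even. The jumps are analytic near the rays, so the contours can be shifted and the bounds hold up to $\Gamma$. This proves (C).

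Inserting (5.12) into the sum of the left-hand sides of (5.9), and using (5.3), we get
$$
\sum_{j}\big(H^{++}-H^{--}\big)(\zeta_j^0)=\frac{2\pi i}{\nu}\,b+O\big(KL^{-(2J-1)/n}+K'\log^2L\big).\tag{5.13}
$$

We now show that, for large $L$,
$$
\|\mathfrak F'(0)^{-1}\|\le C\log^3L.\tag{5.14}
$$
The derivative of the integral in (5.5) is compact, because its values extend analytically beyond $\Omega$. There are $\deg\Pi_0+N$ further unknowns and as many further equations. So $\mathfrak F'(0)$ has index zero, and an a priori estimate suffices.

Let $\mathfrak F'(0)\dot X=y$, with dots denoting variations. Subtracting the first component of $y$ from $\dot\xi$, we may assume that $\dot\xi$ is the Cauchy integral in (5.5). Put
$$
K=|\dot\beta|+\|\dot\Pi\|+\sup\omega|\dot\xi|+\sup\omega|\dot t| .
$$
By (5.9), $|\dot d|\le C(LK+\|y\|)$, so the variation of $\Theta$ is negligible. Thus (C) applies to $\dot H$ and $\dot t$, with $K'=C\|y\|$. Equation (5.13) then bounds $b$. For some $\delta>0$ we obtain
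$$
\dot H-H_0,\ \ \dot t=O\big(K(\omega^\nu+L^{-\delta})+\|y\|\log^3L\big),\qquad\|\dot X\|\le C(K+\|y\|\log^3L).\tag{5.15}
$$

If (5.14) failed, there would be a sequence $L\to\infty$ with $K=1$ and $\|y\|\log^3L\to0$. Along a subsequence $\eta$ is constant, and the variations of $\log Q$ and $\log T$ converge locally uniformly in $\lambda$. The limits satisfy (4.8). They give entire variations of $\mathsf Q$ and $\mathsf T$, by the linearizations of (5.5) and (5.6). By (5.15) they satisfy the growth conditions of (B), with $H_+=\lim H_0$ and $H_-=\lim(H_0+\dot\beta)$.

By (B) the limiting variation of $\log Q$ is constant. Hence $\dot\beta\to0$, $\dot\Pi\to0$ and $\dot t\to0$. Also $\dot\xi$ tends to a constant, which is zero because $\dot\xi(0)=0$. Since $\dot\xi$ and $\dot t$ are uniformly bounded, and $\omega$ is small far from the tails, this gives $K\to0$. This contradiction proves (5.14).

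The second derivative of $\mathfrak F$ is $O(\log L)$ by Cauchy's estimate. The contraction principle therefore yields, for all large $L$, a non-degenerate zero $X=O(L^{-\kappa}\log^4L)$ of $\mathfrak F$. As $\kappa$ was arbitrary, we may drop the logarithms.

For this $X$, the function $Q$ is entire and has the reflection property (2.2). So it is a polynomial of degree $2M$. All its zeros are accounted for by the three groups of equations, so $T$ is a polynomial.

Moreover, $Q$ is coprime to $Q^{++}$. In the tail this is inherited from $\mathsf Q$. In $W$ it holds because $q^{\pm2}W\cap W=\emptyset$. On the string it holds because $\Delta_j\ne0$ and $Q$ does not vanish at $q^{-2}\zeta_1$ or $q^2\zeta_N$.

If $q$ is not a root of unity, (A) now gives an eigenvector. Otherwise keep $L$, $Q_0$, $T_0$ and $\Gamma$ fixed, and vary $q$ slightly. The non-degenerate solution persists. A limit of the normalized eigenvectors at generic $q$ is then an eigenvector of highest weight $S$.

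## VI. Analysis of the finite size spectrum

Insert (5.7) into (2.4). The string factor $1-c\zeta^k$ cancels. The factor $B_+$ gives $\mathcal K_\infty(a')=2\log[q^{k-2L-1}B_+^+/B_+^-]$. Moving the contour in (3.1) to the imaginary axis,
$$
\mathcal K_\infty(a')=-2\int_{-\infty}^\infty\! dx\,\frac{\sinh\gamma x}{x}\left[\frac{L\sinh a'x\cosh ax}{\sinh\frac{\pi x}2\cosh\theta x}+\frac{L\cosh a'x\sinh ax}{\cosh\frac{\pi x}2\sinh\theta x}+\frac{\sinh a'x\,\big(\coth\frac{\pi x}2-\coth\frac{\gamma x}2\big)}{2\cosh\theta x}\right].
$$
At $a'=a$ this function equals $Lk_\infty+k_s$ and its derivative equals $Le_\infty+f_\infty$, with the bulk and surface terms of Ref. [8]. For the surface terms the comparison uses
$$
\int_{-\infty}^\infty dx\,\frac{\sinh ax\,\sinh\gamma x}{x\sinh\frac{\pi x}2}=\log\frac{\cos(a-\gamma)}{\cos(a+\gamma)}.
$$

By (5.11), estimate (C) applies to the exact solution with $K=CL^{-\kappa}$ and $K'=0$. Near $\zeta=e^{ia}$ it gives $D=2i\gamma b+O(L^{-1-\kappa})$. Taking $\kappa$ close to its upper limit, (5.9) and (5.13) give $b=O(L^{1-2J})+o(1/L)$. By (4.5),
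$$
\log\varrho(\lambda)\varrho(\tilde\lambda)=A_1h\,(\zeta^\nu+\zeta^{-\nu})/\mathcal L+O(L^{-2}).
$$
Using the value of $A_0A_1$ in (4.4), we obtain modulo $4\pi i$
$$
\mathcal K(a')=\mathcal K_\infty(a')+\frac{4\pi i}{n}\Big(J-\frac12\Big)+4i\gamma b+\frac{2\pi h}{L}\,\frac{\sin\nu a'}{\cos\nu a}+O(L^{-1-\kappa}).\tag{6.1}
$$
This holds in a complex neighbourhood of $a'=a$, so it may be differentiated.

Complex conjugation of the roots $v_j$ gives a second solution, with conjugate $E$ and $\mathcal K$. It is a different eigenvalue of $\tau$, because the limit of $e^{(\mathcal K-\mathcal K_\infty)/2}$ is not real.

As in Ref. [8], let $v_F=2\pi/(\pi-2\gamma)$ and $s=\frac{n}{4\pi}\big(\mathcal K(a)-\mathcal K_\infty(a)\big)$, which is defined modulo $in$. We have proved the following.

**Result.** *Assume (2.1), put $J=(k-1)/2-m$, and let $\kappa<\min(1,2J-1)$. For every sufficiently large $L$ the staggered chain has an eigenstate of highest weight $S$ with*
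$$
E=Le_\infty+f_\infty+\frac{\pi v_F}{L}\Big(h+O(L^{-\kappa})\Big),\tag{6.2}
$$
$$
s=i\Big(J-\frac12\Big)+\frac{(k-2)\,h\tan\nu a}{2L}+O(L^{1-2J})+o(L^{-1}),\tag{6.3}
$$
*where $h$ is given by (1.1). Its Bethe roots contain a string with spacing $i\gamma$ in the strip $0<\mathrm{Im}\,v<\pi/2$. The deviations from this spacing are smaller than any power of $L$, and the string is located at*
$$
e^{2k(v_j-i\pi/4)}=(-1)^{L-S+1}\,C_{S,m}\,\frac{e^{2i\nu aL}}{(2^\nu\mathcal L)^{2m}}\,\big(1+O(L^{-\kappa})\big),\tag{6.4}
$$
*with $\mathcal L$ and $C_{S,m}$ from (3.5) and (4.6). All but a bounded number of the other roots lie within $\eta/2$ of the lines $\mathrm{Im}\,v=0$ and $\mathrm{Im}\,v=\pi/2$. A second, different eigenstate has the complex conjugate roots, energy and quasi-momentum.*

For $m=S+\ell$, Eq. (6.3) gives $s\to\pm i(\pi/2\gamma-S-1-\ell)$. These are the values proposed in Ref. [8], now established for all $\alpha$. The corresponding levels lie below the edge of the spin-$S$ continuum, and they exist for every $\gamma<\pi/(2S+2\ell+2)$. For $m<S$ the weight (1.1) has the same form, raised by the integer $S-m$.

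Equation (6.4) is consistent with the root patterns reported in Ref. [8]. For $\alpha=\pi/2$ its leading term is real, so the string is symmetric about $\mathrm{Im}\,v=\pi/4$. For $\ell=0$ it has a root on this line exactly when $M$ is odd.

Two features appear only for $\alpha\ne\pi/2$. First, the phase $e^{2i\nu aL}$ moves the string vertically as $L$ grows, without affecting the limiting weight. Second, for $J>1$ and $h\neq0$ the quasi-momentum is not purely imaginary at finite size. By (6.3) it has a real part of order $1/L$.

## VII. Summary

We have constructed exact eigenstates of the quantum group invariant staggered six-vertex model which realize the discrete series of the black hole CFT. The construction covers the whole range $\gamma<\alpha<\pi-\gamma$. The effective weights do not depend on $\alpha$ in the limit, and they converge at least as fast as a power of $L$.

Each state contains a long string at $|\mathrm{Re}\,v|\simeq(m/k)\log L$. The conditions which define the discrete series have a direct meaning for this string. The quantization of $J$ is the compatibility condition (5.8) of its Bethe equations. The bounds $1/2<J<(k-1)/2$ say that it lies strictly between the tail and the bulk of the root distribution.

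We have not shown that these states, their descendants and the continuum exhaust the low energy spectrum. Nor have we treated the endpoints $J=1/2$ and $J=(k-1)/2$, where the string reaches the tail or the bulk. An extension to descendants would require the analogue of (B) for the equations with apparent singularities of Refs. [5,6,9].
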